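\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A Counting Proof of the Bulk-Edge Correspondence for Disordered Chiral Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Graf and Shapiro that the bulk and edge indices of a chiral chain agree in a mobility gap. The hypotheses are unchanged. The squared moduli of the matrix elements of the sign of the Hamiltonian form a fractional matching of the two sublattices. The bulk index is the flow of this matching through a cut, and the edge index is the weight that remains unmatched. Their equality follows by double counting and dominated convergence.
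\end{abstract}

\section{Introduction}

A chain has \emph{chiral symmetry} if its sites form two sublattices and particles hop only from one to the other. In the simplest instance each site is tied to a single partner. Terminating such a chain leaves some sites without a partner, and each of them carries a state of zero energy. Their signed number can be read off far from the edge, as the signed number of ties that cross a cut. Graf and Shapiro \cite{GS} proved that this \emph{bulk-edge correspondence} persists for an individual, strongly disordered Hamiltonian $H$, which need not have a spectral gap.

We show that the naive count also proves their theorem. The ties are replaced by the weights $|(\sgn H)(x,y)|^2$, which join only sites $x,y$ of opposite sublattices. The weights at a site add up to one, less the density of zero modes there. Summing this relation over the sites between the cut and the edge gives an exact identity,
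\[
\text{edge index}=\text{flow through the cut}+\text{remainder}\,,
\]
see \eqref{eq:main}. As the edge recedes, the flow tends to the bulk index term by term. The remainder tends to zero, because it consists of a fixed finite number of matrix elements of a projection that tends strongly to zero.

From \cite{GS} we keep the idea of moving the edge to infinity, the recursion for the zero modes, and the cancellation of the chirality over a finite box. The two technical parts of that proof are no longer needed. The first is the trace norm convergence of commutators of Fermi projections, which rests on exponentially weighted operator bounds from \cite{EGS} and a convergence lemma from \cite{EG}. Here it is replaced by dominated convergence for a series of numbers. The second is the compactness argument, on a space of non-normalizable solutions, which confines the edge states to a finite box. Here it is replaced by the algebraic relation \eqref{eq:nest}. Apart from dominated convergence we use only the spectral theorem, the Weierstrass theorem, and the basic properties of the trace.

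Section~\ref{sec:model} contains the setting and the theorem, and Sections~\ref{sec:zero} and~\ref{sec:proof} the entire proof. The Appendix is not needed for it. There we extend the argument to hopping of finite range, and show by an example that no proof can do without arbitrarily distant edges.

We close with some comments on other related work. For ergodic families of Hamiltonians the bulk index is studied in \cite{PS1}, and the correspondence is proved in \cite{PS2} for a spectral gap and in \cite{SS} for a mobility gap. The latter proof covers all dimensions and uses semifinite index theory. Localization for random chiral chains is the subject of \cite{Sh}. The flow, as a sum of squared matrix elements across a cut, is due to Kitaev \cite[Appendix C.1]{K}; it was applied to driven chiral systems in \cite{LHR}. The counting identity \eqref{eq:count} is a scalar form of the trace identity in \cite[Section 5]{GS}. Its closest relative is \cite[Proposition 1]{JTD}, where it appears for finite chains with $\tanh(H/\delta)$ in place of $\sgn H$, and is applied in the presence of a spectral gap.

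\section{The model and the result}\label{sec:model}

We recall the setting of \cite{GS}. States are pairs $\psi=(\psi^+,\psi^-)$ with $\psi^\pm\in\ell^2(\Z,\C^N)$, and $n\in\Z$ labels the dimers. The Hamiltonian and the chirality are the bounded operators
\begin{equation}\label{eq:H}
H=\begin{pmatrix}0&S^*\\ S&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
(S\psi^+)_n=A_n\psi^+_{n-1}+B_n\psi^+_n\,,
\end{equation}
where $A_n,B_n\in GL_N(\C)$. No bound on the inverses of these matrices is required.

For $a\in\Z$ let $\chi_a$ be the projection onto the dimers $n\le a$. The edge Hamiltonian is $H_a:=\chi_aH\chi_a$, acting on $\im\chi_a$. All edge operators are extended by zero to the whole space. We set
\[
P_a:=1_{(-\infty,0)}(H_a)\,,\qquad \Sigma_a:=\sgn H_a\qquad(\sgn 0:=0)\,.
\]
The value $a=\infty$ refers to the bulk: $H_\infty:=H$ and $\Sigma:=\Sigma_\infty$.

\begin{assumption}[Mobility gap]\label{as:loc}
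There are $C,\mu,\nu>0$ such that for all $a\in\Z\cup\{\infty\}$
\begin{equation}\label{eq:loc}
\sum_{n,n'\in\Z}\|P_a(n,n')\|\,(1+|n|)^{-\nu}e^{\mu|n-n'|}\le C\,,
\end{equation}
where $\|P_a(n,n')\|$ is the trace norm of the block of $P_a$ between the dimers $n$ and $n'$.
\end{assumption}

\begin{assumption}\label{as:ker}
$\ker H=\{0\}$.
\end{assumption}

These are Assumptions 1 and 2 of \cite{GS}. There too one and the same bound is imposed on the bulk and on the edges, and it is used uniformly in $a$. The theorem concerns the two indices defined right below.

\begin{thm}[Duality, {\cite[Theorem 1]{GS}}]\label{thm:main}
If Assumptions~\ref{as:loc} and~\ref{as:ker} hold, then the bulk index $\cN$ and the edge index $\cN_a$ are well defined, and
\[
\cN=\cN_a\qquad(a\in\Z)\,.
\]
\end{thm}

\paragraph{Bulk index.} Let $\Lambda:\Z\to\mathbb{R}$ be any switch function. This means that for some integer $b\ge0$, which we now fix,
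\begin{equation}\label{eq:b}
\Lambda(n)=0\quad(n<-b)\,,\qquad \Lambda(n)=1\quad(n>b)\,.
\end{equation}
With $\Lambda$ acting by multiplication,
\[
\cN:=\tfrac12\tr\bigl(\Pi\Sigma[\Lambda,\Sigma]\bigr)\,.
\]

\paragraph{Edge index.} For $a\in\Z$ let $Z_a$ be the orthogonal projection onto the space $\ker H_a\cap\im\chi_a$ of zero modes. Then
\[
\cN_a:=\tr(\Pi Z_a)\,.
\]

\medskip
The spectral theorem and $\Pi H_a\Pi=-H_a$ give
\begin{equation}\label{eq:basic}
\Sigma_a^2=\chi_a-Z_a\,,\qquad \Sigma_a=\Pi P_a\Pi-P_a\,.
\end{equation}
The second relation also holds for $a=\infty$. The first one then becomes $\Sigma^2=1$, by Assumption~\ref{as:ker}.

\section{States of zero energy}\label{sec:zero}

The two lemmas of this section describe what happens when the edge is moved. Neither uses the mobility gap.

\begin{lem}\label{lem:zero}
The index $\cN_a$ equals $\rank Z_a\le N$ and does not depend on $a\in\Z$. Moreover,
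\begin{equation}\label{eq:nest}
\chi_cZ_a=Z_cZ_a\qquad(c\le a)\,.
\end{equation}
\end{lem}

\begin{proof}
A vector $\psi\in\im\chi_a$ is a zero mode if and only if
\[
A_n\psi^+_{n-1}+B_n\psi^+_n=0\,,\qquad A_{n+1}^*\psi^-_{n+1}+B_n^*\psi^-_n=0\qquad(n\le a)\,.
\]
Since $\psi^-_{a+1}=0$, the second recursion says that $\psi^-=0$. Hence $\cN_a=\rank Z_a$. A solution of the first is determined by $\psi^+_a$, so the rank is at most $N$. Also, a solution on $n\le c$ has exactly one continuation to $n\le a$. Thus $\chi_c$ maps $\im Z_a$ bijectively onto $\im Z_c$. This gives $\cN_a=\cN_c$ and $\chi_cZ_a=Z_c\chi_cZ_a=Z_cZ_a$.
\end{proof}

\begin{lem}\label{lem:strong}
As $a\to+\infty$, we have $\Sigma_a\to\Sigma$ and $Z_a\to0$ strongly.
\end{lem}

\begin{proof}
Since $H_a\to H$ strongly and $\|H_a\|\le\|H\|$, polynomials in $H_a$ converge strongly. By the Weierstrass theorem $|H_a|\to|H|$ strongly as well, and so
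\[
(\Sigma_a-\Sigma)H=\Sigma_a(H-H_a)+|H_a|-|H|\longrightarrow0
\]
strongly. The range of $H$ is dense by Assumption~\ref{as:ker}, and $\|\Sigma_a\|\le1$. Therefore $\Sigma_a\to\Sigma$, and $Z_a=\chi_a-\Sigma_a^2\to1-\Sigma^2=0$.
\end{proof}

\section{Proof of duality}\label{sec:proof}

Let $x,y$ run over the \emph{sites}, by which we mean the vectors of the standard basis, and write $T_{xy}$ for the matrix elements of an operator $T$. The site $x$ belongs to a dimer $n_x$ and has a chirality $\Pi_x=\pm1$; we put $\Lambda_x:=\Lambda(n_x)$. By \eqref{eq:basic},
\begin{equation}\label{eq:entries}
(\Sigma_a)_{xy}=(\Pi_x\Pi_y-1)(P_a)_{xy}\,.
\end{equation}
So the weights $w_a(x,y):=|(\Sigma_a)_{xy}|^2$, which are symmetric in $x$ and $y$, vanish unless $\Pi_y=-\Pi_x$. Their \emph{flow} is
\begin{equation}\label{eq:flow}
F_a:=\frac12\sum_{x,y}\Pi_x(\Lambda_y-\Lambda_x)\,w_a(x,y)\qquad(a\in\Z\cup\{\infty\})\,.
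\end{equation}

\begin{lem}\label{lem:flow}
The series \eqref{eq:flow} converges absolutely, $[\Lambda,\Sigma]$ is trace class, and $\lim_{a\to+\infty}F_a=F_\infty=\cN$.
\end{lem}

\begin{proof}
If $\Lambda(n)\ne\Lambda(n')$, then by \eqref{eq:b} the closed interval between $n$ and $n'$ meets $[-b,b]$, whence $|n-n'|\ge|n|+|n'|-2b$. Each term in \eqref{eq:loc} is at most $C$, so \eqref{eq:entries} yields
\begin{equation}\label{eq:major}
\bigl|(\Lambda_x-\Lambda_y)(\Sigma_a)_{xy}\bigr|\le C'(1+|n_x|)^{\nu}e^{-\mu(|n_x|+|n_y|)}
\end{equation}
with $C'=4C\|\Lambda\|_\infty e^{2\mu b}$. The right side is summable over $x,y$ and independent of $a$.

For $a=\infty$ this exhibits $[\Lambda,\Sigma]$ as a sum of rank one operators with summable norms. It is thus trace class, and evaluating the trace in the basis of sites gives $\cN=F_\infty$. Since $|(\Sigma_a)_{xy}|\le1$, the right side of \eqref{eq:major} also bounds the terms of \eqref{eq:flow}. Each term converges by Lemma~\ref{lem:strong}, so $F_a\to F_\infty$ by dominated convergence.
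\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\le a<\infty$. By \eqref{eq:basic} the total weight at the site $x$ is
\[
\sum_yw_a(x,y)=(\chi_a)_{xx}-(Z_a)_{xx}\,.
\]
Multiply by $-\Pi_x\Lambda_x$ and sum over $x$. Only the finitely many sites with $-b\le n_x\le a$ contribute, so the double sum converges absolutely. The term with $\chi_a$ drops out, because each dimer has $N$ sites of either chirality. We obtain
\[
\tr(\Pi\Lambda Z_a)=-\sum_{x,y}\Pi_x\Lambda_x\,w_a(x,y)=\sum_{x,y}\Pi_x\Lambda_y\,w_a(x,y)\,,
\]
where in the second step we exchanged $x$ with $y$ and used $\Pi_y=-\Pi_x$. The mean of the two sums is the flow:
\begin{equation}\label{eq:count}
\tr(\Pi\Lambda Z_a)=F_a\,.
\end{equation}
Next, $(1-\Lambda)Z_a=(1-\Lambda)\chi_bZ_a=(1-\Lambda)Z_bZ_a$ by \eqref{eq:b} and \eqref{eq:nest}. If $\varphi_1,\dots,\varphi_k$ is an orthonormal basis of $\im Z_b$, we therefore have
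\begin{equation}\label{eq:main}
\cN_a=F_a+\tr\bigl(\Pi(1-\Lambda)Z_bZ_a\bigr)
=F_a+\sum_{j=1}^k\bigl\langle Z_a\varphi_j,\Pi(1-\Lambda)\varphi_j\bigr\rangle\,.
\end{equation}
Let $a\to+\infty$. The left side is constant by Lemma~\ref{lem:zero}, $Z_a\varphi_j\to0$ by Lemma~\ref{lem:strong}, and $F_a\to\cN$ by Lemma~\ref{lem:flow}.
\end{proof}

\section{Appendix}

\subsection{More general hopping and boundary conditions}

The particular form of $S$ entered only through Lemma~\ref{lem:zero}. Without it the duality still holds for all distant edges.

\begin{prop}
Let $H$ and $H_a=\chi_aH_a\chi_a$, $a\in\Z$, be any uniformly bounded self-adjoint operators that anticommute with $\Pi$. Suppose that for some integer $r\ge1$
\[
H_{xy}=0\quad(|n_x-n_y|>r)\,,\qquad \chi_{a-r}H_a=\chi_{a-r}H\,.
\]
If Assumptions~\ref{as:loc} and~\ref{as:ker} hold, then $\cN_a=\cN$ for all sufficiently large $a$.
\end{prop}

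\begin{proof}
Let $Q$ be the orthogonal projection onto $\{\psi\in\im\chi_b\mid\chi_{b-r}H\psi=0\}$. It has finite rank, because $H$ maps this space injectively into $\im(\chi_{b+r}-\chi_{b-r})$. For $a\ge b$ we have
\[
\chi_{b-r}H\chi_bZ_a=\chi_{b-r}HZ_a=\chi_{b-r}H_aZ_a=0\,,
\]
and hence $\chi_bZ_a=Q\chi_bZ_a=QZ_a$. In particular $Z_a=(Q+\chi_a-\chi_b)Z_a$ has finite rank. As $Z_a$ commutes with $\Pi$, the index $\cN_a$ is an integer. We still have $H_a\to H$ strongly, so Lemmas~\ref{lem:strong} and~\ref{lem:flow} remain true, and so does \eqref{eq:main} with $Q$ in place of $Z_b$. Thus the integers $\cN_a$ converge to $\cN$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} also holds for unbounded $A_n,B_n$, provided $H$ is essentially self-adjoint on the finitely supported vectors. The same is then true of $H_a$, since cutting a bond is a perturbation of finite rank, and only Lemma~\ref{lem:strong} needs attention. Convergence on a common core implies $f(H_a)\to f(H)$ strongly for all bounded continuous $f$ \cite[Theorems VIII.25(a), VIII.20(b)]{RS}. The proof of the lemma therefore applies to $\arctan H_a$, whose sign is again $\Sigma_a$.
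\end{rem}

\subsection{The need for distant edges}

With a spectral gap the two indices can be compared at a fixed edge \cite[Section 3]{GS}. One might hope to shorten the proof further by doing the same here. The following example, which can be translated at will, shows that \eqref{eq:loc} has to be used for arbitrarily large finite $a$.

\begin{prop}\label{prop:example}
There is a chain \eqref{eq:H} with $N=1$ and $\ker H=\{0\}$ that satisfies \eqref{eq:loc} with common constants for $a=\infty$ and all $a\le0$, but has $\cN>0$ and $\cN_a=0$ for all $a\in\Z$.
\end{prop}

For matrices indexed by $\Z$ or by a half-line we set
\[
\tn{T}:=\sum_{k\in\Z}e^{|k|}\sup_{n-m=k}|T_{nm}|\,.
\]
The matrices of finite norm form a Banach $*$-algebra, and $\|T\|\le\tn{T}$. The next lemma is a weighted analogue of the relative perturbation bounds for polar factors in matrix analysis \cite{Li}.

\begin{lem}\label{lem:polar}
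Let $D$ be bounded and diagonal with entries $d_n>0$, and let $\tn{X-1}\le1/20$. Then $XD=W|XD|$, where $W$ is unitary and $\tn{W-1}\le2/5$.
\end{lem}

\begin{proof}
For $K=K^*$ put $\hat K_{nm}:=d_nK_{nm}/(d_n+d_m)$, so that $\hat K+\hat K^*=K$ and $\tn{\hat K}\le\tn{K}$. Since $\tn{X^*X-1}\le1/8$, the map $K\mapsto X^*X-1-\hat K^*\hat K$ is a contraction of the ball $\{K=K^*,\ \tn{K}\le1/4\}$ into itself. At its fixed point, $Y:=1+\hat K$ satisfies $Y^*Y=X^*X$. So $W:=XY^{-1}$ is unitary, and
\[
\tn{W-1}\le\tn{X-Y}\,\tn{Y^{-1}}\le\bigl(\tfrac1{20}+\tfrac14\bigr)\cdot\tfrac43=\tfrac25\,.
\]
Finally $YD=D^{1/2}(1+K')D^{1/2}$, where $K'_{nm}:=\sqrt{d_nd_m}\,K_{nm}/(d_n+d_m)$ is self-adjoint with $\|K'\|\le1/8$. Hence $YD\ge0$, and $XD=W\,YD$ implies $YD=|XD|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $q=1/60$, $d_n=\min(1,q^{-2n})$, $A_n=d_{n-1}$ and $B_n=qd_n$. With $(R\psi)_n:=\psi_{n-1}$ and $X:=1+qR^*$ we have $\tn{X-1}=eq<1/20$ and
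\[
S=RXD\,,\qquad S_a^*=X_a\,(qD_a)\quad(a\le0)\,,
\]
where the subscript denotes compression to $n\le a$. The second formula holds because $A_n=qB_n$ for $n\le0$. Thus $S,S^*,S_a,S_a^*$ are injective. It follows that $\ker H=\{0\}$, and that $\cN_a=0$ for $a\le0$, hence for all $a$ by Lemma~\ref{lem:zero}.

The off-diagonal blocks of $\Sigma$ are the unitary polar factor of $S$ and its adjoint, and likewise for $\Sigma_a$ and $S_a$, $a\le0$. By Lemma~\ref{lem:polar} their entries are $O(e^{-|n-m|})$, uniformly in $a$. Since $P_\infty=(1-\Sigma)/2$ and $P_a=(\chi_a-\Sigma_a)/2$, we get \eqref{eq:loc} with $\mu=1/2$ and $\nu=2$.

The polar factor of $S$ is $RW$, with entries $W_{n-1,m}$. For $\Lambda=1-\chi_0$ the equality $\cN=F_\infty$, which uses only the bulk bound, gives
\[
\cN\ge|W_{00}|^2-\sum_{n\le0<m}|W_{n-1,m}|^2
\ge\frac9{25}-\frac4{25}\sum_{k\ge1}ke^{-2k-2}>0\,.\qedhere
\]
\end{proof}

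\end{document}
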